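\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\snr}{\mathsf{snr}}
\newcommand{\dof}{\mathsf{dof}}
\newcommand{\Dof}{\mathsf{DoF}}
\newcommand{\Csum}{C_{\mathrm{sum}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{An Elementary Proof of the Degrees-of-Freedom Formula for Vector Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stotz and B\"olcskei, extending work of Wu, Shamai, and Verd\'u, expressed the degrees of freedom (DoF) of vector interference channels by a single-letter formula involving R\'enyi information dimension. They proved it for almost all channel matrices, using the Kleinbock--Margulis theorem and a Diophantine transference principle, and separately for rational matrices. We give a short proof that uses no Diophantine approximation. Its only outside ingredients are basic properties of entropy, Fano's inequality, and the random coding theorem. The main step is the construction of a quantizer by a union bound and a packing argument. The proof covers the same general class of noise distributions and works for \emph{every} channel matrix, which answers a question of Stotz and B\"olcskei.
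\end{abstract}

\section{Introduction}

Interference alignment yields $K/2$ degrees of freedom (DoF) in $K$-user interference channels (ICs) with varying coefficients \cite{CJ08}, and also in almost all scalar ICs with constant coefficients \cite{MGMK14}. Fully connected scalar ICs with rational coefficients and $K\geq 3$ have strictly fewer \cite{EO09}. Wu, Shamai, and Verd\'u \cite{WSV15} accounted for both behaviors of constant channels by one formula, a supremum of sums and differences of information dimensions. Stotz and B\"olcskei \cite{SB16} carried this formula over to vector ICs and to general noise. They established it for almost all channel matrices and for rational ones, and asked whether it always holds \cite[Sect.~VI]{SB16}.

The difficult half of the formula is the converse. In \cite{WSV15,SB16}, one rounds the symbols of a good code to a finite alphabet and uses the rounded symbols as the digits of a single input. The alphabet must be fine, so that rounding loses little, and its image under the channel must be well separated, so that the digits can be read off at the outputs. In \cite{SB16}, it consists of integer polynomials in the channel coefficients, and the two properties are derived from the Kleinbock--Margulis theorem \cite{KM98} and a transference lemma \cite{BL05}. This is the source of the exceptional set. For almost all scalar ICs one can instead exhibit inputs meeting the upper bound $K/2$, as is done in \cite{SB16b,GSJBS22}. That route rests on Hochman's theorem on self-similar measures \cite{Hoc14}, and it does not give the formula for channels with fewer DoF.

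\paragraph*{Contributions}
We keep the plan of rounding and digit expansion, which is due to Wu et al.\ \cite{WSV15}, and simplify its execution in three ways.
\begin{enumerate}
\item We randomize the alphabet instead of the channel. We fix \emph{one} finite set of polynomial expressions in the channel coefficients and add up many randomly scaled copies of it. Separation is then a question about linear forms in the scale factors, and a union bound settles it.
\item We do not ask the alphabet to cover the input range. A few translates of it suffice, because the index of the translate has little entropy and can be discarded.
\item We remove the noise by comparing integer parts. This replaces the analysis in \cite[App.~A and Lemmas~5 and~7]{SB16}, which passes through uniform noise and the Ruzsa triangle inequality for differential entropy.
\end{enumerate}
The result is one argument for \cite[Thms.~2--5]{SB16} that is valid for all channel matrices. We are not aware of an earlier proof in this generality. No result of \cite{WSV15,SB16} is assumed.

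The individual devices are known. Sets of polynomials in the channel coefficients come from \cite{CJ08,MGMK14}, and the growth argument by which we select one appears in \cite[Lem.~1]{GSJBS22}. Cartesian powers, random projections, and coverings by translates are standard in additive combinatorics; see \cite{GR19} for a use of all three. Our projection estimate is of the kind used by Kaufman \cite{Kau68}, and the covering argument is Ruzsa's \cite{Ruz99}. Our contribution is to combine them into the quantizer of Proposition~\ref{prop:alphabet}.

\paragraph*{Notation}
Logarithms are binary. Entropy and differential entropy are written $H(\cdot)$ and $h(\cdot)$. Matrices are set in boldface and are treated as vectors when they appear in information measures. The floor $\fl{\cdot}$ acts on each entry, and $\|\cdot\|_\infty$ is the largest absolute value of an entry. For $\mc A,\mc B\subseteq\mathbb R$ and $g\in\mathbb R$, we put $\mc A\pm\mc B:=\{a\pm b\mid a\in\mc A,\,b\in\mc B\}$ and $g\mc A:=\{ga\mid a\in\mc A\}$. The cardinality of $\mc A$ is $|\mc A|$, and $\mc A^n$ is its $n$-th cartesian power.

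\section{Setup and Definitions}

The channel has $K$ users, with inputs $X_i\in\mathbb R^M$ and outputs
\begin{equation}\label{eq:channel}
Y_i=\sqrt{\snr}\sum_{j=1}^K\mb H_{i,j}X_j+W_i,\qquad i=1,\dots,K.
\end{equation}
The matrix $\mb H=(\mb H_{i,j})\in\mathbb R^{KM\times KM}$ is fixed and known to all terminals. The noise is independent of the inputs and i.i.d.\ over channel uses. As in \cite[Thm.~5]{SB16}, we require only that each $W=W_i$ has a density and satisfies
\begin{equation}\label{eq:noise}
h(W)>-\infty\quad\text{and}\quad H(\fl W)<\infty .
\end{equation}
Standard Gaussian noise is a special case.

A codeword of blocklength $N$ is an $M\times N$ matrix whose squared entries have average at most $1$. The messages are independent and uniform. The sum-capacity $\Csum(\mb H;\snr)$ is the supremum of the sum-rates achievable with vanishing error probability, and
\begin{equation}\label{eq:defdof}
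\Dof(\mb H):=\limsup_{\snr\to\infty}\frac{\Csum(\mb H;\snr)}{\frac12\log\snr}.
\end{equation}
We write $q:=\sqrt{\snr}$, so that the denominator is $\log q$.

We stack the inputs into $X\in\mathbb R^{KM}$. Let $\mb S_i:=(\mb H_{i,1}\ \cdots\ \mb H_{i,K})$, and let $\mb T_i$ be the same matrix with the block $\mb H_{i,i}$ set to zero. Thus $\mb S_iX$ is signal plus interference at receiver $i$, and $\mb T_iX$ is the interference alone. We put $\mc L:=\{\mb S_1,\mb T_1,\dots,\mb S_K,\mb T_K\}$.

\section{R\'enyi Information Dimension}

\begin{definition}[\cite{Ren59}]
The information dimension of a random vector $V$ is
\[
d(V):=\lim_{k\to\infty}\frac{H(\fl{kV})}{\log k},
\]
provided that this limit over the integers $k$ exists.
\end{definition}

We need two simple facts. The first controls the effect of a perturbation on the entropy of the integer part. It combines the ideas of \cite[Lemmas~9 and~10]{SB16}, which go back to \cite{WSV15}.

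\begin{lemma}\label{lem:perturb}
Let $U,V,D$ be random vectors in $\mathbb R^n$, not necessarily independent. Suppose that $D$ is discrete and $\|U-V-D\|_\infty\leq a$, and put $c:=H(D)+n\log(2a+3)$. Then
\[
H(\fl U\mid\fl V)\leq c\quad\text{and}\quad H(\fl V\mid\fl U)\leq c .
\]
In particular, $H(\fl U)\leq H(\fl V)+c$ and $H(\fl V)\leq H(\fl U)+c$.
\end{lemma}
\begin{IEEEproof}
Each entry of $\fl U$ is an integer within distance $a+1$ of the corresponding entry of $\fl V+D$. Given $\fl V$ and $D$, this leaves at most $(2a+3)^n$ values for $\fl U$, which proves the first bound. For the second, exchange $U$ and $V$ and replace $D$ by $-D$.
\end{IEEEproof}

The second fact is the easy, strongly separated case of the dimension formula for self-similar distributions \cite{GH89}.

\begin{definition}
Let $q\geq2$ be real. A set $\mc Z\subseteq\mathbb R$ is a \emph{$q$-digit set} if $1\leq|z-z'|\leq q/4$ for all distinct $z,z'\in\mc Z$. For a random matrix $\mb Z$ taking finitely many values, we put
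\[
\Phi_q(\mb Z):=\sum_{n\geq1}q^{-n}Z^{(n)},
\]
where $Z^{(1)},Z^{(2)},\dots$ are the columns obtained by writing infinitely many i.i.d.\ copies of $\mb Z$ side by side.
\end{definition}

\begin{lemma}\label{lem:digits}
If the entries of the random $M\times N$ matrix $\mb Z$ lie in a $q$-digit set, then $d(\Phi_q(\mb Z))$ exists and equals $H(\mb Z)/(N\log q)$.
\end{lemma}
\begin{IEEEproof}
We have $\frac q4\sum_{p>n}q^{-p}\leq\frac12q^{-n}$. Hence two sequences of columns that agree up to index $n$ give sums at $\ell^\infty$-distance at most $\frac12q^{-n}$. Two sequences that first differ at index $n$ give sums at distance at least $q^{-n}-\frac12q^{-n}=\frac12q^{-n}$.

For $k\geq2$, let $\ell\geq0$ be the integer with $q^{\ell N}\leq k/2<q^{(\ell+1)N}$. Since $\frac12q^{-\ell N}\geq1/k$, the vector $\fl{k\Phi_q(\mb Z)}$ determines the first $\ell$ copies of $\mb Z$. Since $\frac12q^{-(\ell+1)N}<1/k$, the first $\ell+1$ copies leave at most $2^M$ values for this vector. Therefore
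\[
\ell H(\mb Z)\leq H(\fl{k\Phi_q(\mb Z)})\leq(\ell+1)H(\mb Z)+M .
\]
Divide by $\log k$ and note that $\ell/\log k\to1/(N\log q)$.
\end{IEEEproof}

\section{Main Results}

We call $X=(X_1,\dots,X_K)$ \emph{admissible} if the $X_i$ are independent, $H(\fl{X_i})<\infty$ for all $i$, and $d(\mb LX)$ exists for all $\mb L\in\mc L$. For admissible $X$, let
\[
\dof(X;\mb H):=\sum_{i=1}^K\big[d(\mb S_iX)-d(\mb T_iX)\big].
\]
Each dimension here is at most $M$, by Lemma~\ref{lem:perturb} with $U=k\mb LX$, $V=0$, $D=k\mb L\fl X$, and $a=kKM\|\mb H\|_\infty$. We state achievability first.

\begin{theorem}\label{thm:ach}
For every $\mb H$, all noise distributions satisfying \eqref{eq:noise}, and every admissible $X$,
\[
\liminf_{\snr\to\infty}\frac{\Csum(\mb H;\snr)}{\frac12\log\snr}\geq\dof(X;\mb H).
\]
\end{theorem}
\begin{IEEEproof}
Given in Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{theorem}[DoF-formula]\label{thm:main}
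For every $\mb H\in\mathbb R^{KM\times KM}$ and all noise distributions satisfying \eqref{eq:noise},
\begin{equation}\label{eq:main}
\Dof(\mb H)=\sup_{X\ \mathrm{admissible}}\dof(X;\mb H).
\end{equation}
Moreover, the upper limit in \eqref{eq:defdof} is a limit.
\end{theorem}
\begin{IEEEproof}
Given in Appendix~\ref{app:main}.
\end{IEEEproof}

Theorem~\ref{thm:main} contains the main theorem of Stotz and B\"olcskei \cite[Thm.~3]{SB16}, along with their statements for rational matrices and for general noise \cite[Thms.~4 and~5]{SB16}. Its proof rests on two propositions. The first says that adding noise has the same effect as taking the integer part, up to a constant that does not depend on the signal. Similar comparisons of integer parts occur in rate-distortion theory \cite{Koc16}.

\begin{proposition}\label{prop:noise}
Let $V$ and $W$ be independent random vectors in $\mathbb R^n$, where $W$ has a density and satisfies \eqref{eq:noise}. Then $h(W)$ is finite and, with $c:=H(\fl W)+n\log5$,
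\[
H(\fl V)-c\leq I(V;V+W)\leq H(\fl V)+c-h(W).
\]
\end{proposition}
\begin{IEEEproof}
Given in Appendix~\ref{app:noise}.
\end{IEEEproof}

\begin{remark}
For $q\geq1$ and $k=\fl q$, each cell of the grid of mesh $1/q$ meets at most $3^n$ cells of the grid of mesh $1/k$, and conversely. So Proposition~\ref{prop:noise} gives
\[
\limsup_{q\to\infty}\frac{I(V;qV+W)}{\log q}=\limsup_{k\to\infty}\frac{H(\fl{kV})}{\log k},
\]
which is the extension \cite[Thm.~6]{SB16} of a theorem of Guionnet and Shlyakhtenko \cite{GS07}.
\end{remark}

The second proposition supplies the alphabet $\mc V$ and takes the place of Diophantine approximation.

\begin{proposition}\label{prop:alphabet}
For every $\mb H$ and every $\varepsilon\in(0,1)$ there is a $q_0\geq2$ with the following property. For each real $q\geq q_0$ there are finite sets $\mc V,\mc F\subseteq\mathbb R$ and a $q$-digit set $\mc Z$ such that
\begin{enumerate}
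\item $\mb Lv\in\mc Z^M$ for all $\mb L\in\mc L$ and $v\in\mc V^{KM}$;
\item $[0,q]\subseteq\mc F+\mc V+[-1,1]$ and $|\mc F|\leq2q^{2\varepsilon}$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Given in Appendix~\ref{app:alphabet}.
\end{IEEEproof}

\section{Implications of the DoF-Formula}

Several natural families of channels are null sets in $\mathbb R^{KM\times KM}$, so a theorem for almost all $\mb H$ says nothing about them. Theorem~\ref{thm:main} applies to them directly.

\subsection{Parallel ICs}
If all blocks $\mb H_{i,j}$ are diagonal, the channel consists of $M$ scalar subchannels. Formula \eqref{eq:main} holds for every such channel and for each of its subchannels. In particular, the hypothesis on the subchannels in \cite[Prop.~6]{SB16} is always met.

\subsection{The complex case}
Splitting into real and imaginary parts turns a complex IC of dimension $M$ into a real IC of dimension $2M$ with structured blocks. It is noted in \cite[Sect.~V-E]{SB16} that the converse given there has to be modified to accommodate this structure. Theorem~\ref{thm:main} needs no modification.

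\section{Open Problems}

Two questions are left untouched. The proof does not show whether the supremum in \eqref{eq:main} is attained. It also gives no useful rate of convergence in \eqref{eq:defdof}, since $q_0$ depends on the smallest nonzero absolute value in a finite set of polynomial expressions in the entries of $\mb H$.

\appendices

\section{Proof of Proposition~\ref{prop:noise}}\label{app:noise}

Put $U:=V+W$. Lemma~\ref{lem:perturb}, with $D=\fl W$ and $a=1$, bounds both $H(\fl V\mid\fl U)$ and $H(\fl U\mid\fl V)$ by $c$. The lower bound now follows by data processing:
\[
H(\fl V)=I(\fl V;\fl U)+H(\fl V\mid\fl U)\leq I(V;U)+c .
\]
For the upper bound we may assume $H(\fl V)<\infty$, so that $H(\fl U)\leq H(\fl V)+c<\infty$. The vector $U$ has a density because $W$ does. The relative entropy of this density with respect to the density $u\mapsto\mathbb P[\fl U=\fl u]$ equals $H(\fl U)-h(U)$, so $h(U)\leq H(\fl U)$. In the same way $h(W)\leq H(\fl W)$, so $h(W)$ is finite. Hence
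\[
I(V;U)=h(U)-h(W)\leq H(\fl V)+c-h(W),
\]
as claimed.\hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:alphabet}}\label{app:alphabet}

Let $g_1,\dots,g_m$ be the list consisting of $1$, $-1$, and all $(KM)^2$ entries of $\mb H$. For $\mc C\subseteq\mathbb R$, put
\[
\sigma(\mc C):=g_1\mc C+\dots+g_m\mc C .
\]
The operation $\sigma$ preserves inclusions. If $0\in\mc C$, any of the summands can be taken to be zero. In that case $\sigma(\mc C)$ contains $\mc C$, the difference set $\mc C-\mc C$, and all entries of $\mb Lv$ for $\mb L\in\mc L$ and $v\in\mc C^{KM}$. Every set to which we apply $\sigma$ contains $0$.

\subsection{A set that grows little under $\sigma$}

Let $\mc A_0:=\{0,1\}$ and $\mc A_{r+1}:=\sigma(\mc A_r)$. By induction, each element of $\mc A_r$ is a sum of at most $m^r$ monomials of degree $r$ in $g_1,\dots,g_m$, with repetitions allowed. There are at most $(r+1)^m$ such monomials, so
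\[
1\leq\log|\mc A_r|\leq(r+1)^m\log(m^r+1).
\]
The right side grows polynomially in $r$. Hence $\log|\mc A_r|\geq(1-\varepsilon)\log|\mc A_{r+3}|$ for some $r$, since otherwise $\log|\mc A_{3s}|\geq(1-\varepsilon)^{-s}$ for all $s$. Fix such an $r$ and put $\mc A:=\mc A_r$ and $\mc B:=\mc A_{r+3}$. Then
\begin{equation}\label{eq:growth}
\mc B=\sigma^3(\mc A)\quad\text{and}\quad|\mc A|\geq|\mc B|^{1-\varepsilon}.
\end{equation}
Let $\alpha$ and $\beta$ be the smallest and the largest absolute value of a nonzero element of the finite set $\mc B$. None of $\mc A,\mc B,\alpha,\beta$ depends on $q$.

\subsection{Separation}

Given $q\geq2$, let $n$ be the least positive integer with $|\mc B|^n\geq q^{1-\varepsilon}$. By minimality, $|\mc B|\geq2$, and \eqref{eq:growth},
\begin{equation}\label{eq:sizes}
n\leq1+\log q,\qquad|\mc B|^n\leq|\mc B|\,q^{1-\varepsilon},\qquad|\mc A|^n\geq q^{(1-\varepsilon)^2}\geq q^{1-2\varepsilon}.
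\end{equation}
Draw $t_1,\dots,t_n$ independently and uniformly from $[0,q/(4n\beta)]$, and let
\[
\pi(b):=t_1b_1+\dots+t_nb_n,\qquad b\in\mathbb R^n .
\]
For $b\in\mc B^n$ we always have $|\pi(b)|\leq q/4$. Suppose that $b_p\neq0$, and condition on all scale factors other than $t_p$. The event $|\pi(b)|<1$ then confines $t_p$ to an interval of length at most $2/\alpha$, so it has probability at most $8n\beta/(\alpha q)$. By \eqref{eq:sizes}, the probability that this event occurs for some nonzero $b\in\mc B^n$ is at most
\[
\frac{8\beta|\mc B|}{\alpha}\cdot\frac{1+\log q}{q^{\varepsilon}} .
\]
Choose $q_0\geq2$ so that this is less than $1$ for all $q\geq q_0$. For such $q$ we can fix $t_1,\dots,t_n$ with
\begin{equation}\label{eq:sep}
1\leq|\pi(b)|\leq q/4\qquad\text{for all }b\in\mc B^n\setminus\{0\}.
\end{equation}
Now define
\[
\mc U:=\pi(\mc A^n),\qquad\mc V:=\mc U-\mc U,\qquad\mc Z:=\sigma(\mc V).
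\]
Property 1) holds because $0\in\mc V$. Since $\pi$ is linear, $\sigma(\pi(\mc C^n))=\pi(\sigma(\mc C)^n)$ for every $\mc C\subseteq\mathbb R$. Therefore
\[
\mc Z-\mc Z\subseteq\sigma^2(\mc V)\subseteq\sigma^3(\mc U)=\pi(\mc B^n),
\]
and \eqref{eq:sep} shows that $\mc Z$ is a $q$-digit set.

\subsection{Covering}

Both $\mc A$ and $\mc A-\mc A$ lie in $\mc B$. By \eqref{eq:sep}, the set $\mc U$ thus consists of $|\mc A|^n$ points of $[-q/4,q/4]$ at mutual distance at least $1$. So $\mc E:=\mc U+[0,1)$ has Lebesgue measure $|\mc A|^n\geq q^{1-2\varepsilon}$. The translates $x+\mc E$ with $x\in[0,q]$ all lie in one interval of length $3q/2+1\leq2q$. A pairwise disjoint family of them therefore has at most $2q^{2\varepsilon}$ members.

Take a largest such family $\{f+\mc E\mid f\in\mc F\}$. For every $x\in[0,q]$, the set $x+\mc E$ meets a member of this family, and hence
\[
x\in\mc F+\mc E-\mc E\subseteq\mc F+\mc V+[-1,1].
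\]
This proves property 2).\hfill\IEEEQED

\section{Proofs of Theorems~\ref{thm:ach} and~\ref{thm:main}}\label{app:main}

In this appendix, $O(1)$ denotes a quantity whose absolute value is bounded in terms of $K$, $M$, $\mb H$, and the noise distributions alone. The bound does not depend on $q$, on the blocklength, or on the inputs.

\subsection{An auxiliary estimate}

For a random $KM\times N$ matrix $\mb X$, put
\[
G(\mb X):=\frac1N\sum_{i=1}^K\big[H(\fl{\mb S_i\mb X})-H(\fl{\mb T_i\mb X})\big].
\]
Let $\mb X$ be the stack of independent bounded inputs $\mb X_1,\dots,\mb X_K\in\mathbb R^{M\times N}$ to $N$ uses of \eqref{eq:channel}, with outputs $\mb Y_i=q\mb S_i\mb X+\mb W_i$. By the chain rule and independence,
\begin{align*}
I(\mb X_i;\mb Y_i)&=I(\mb X;\mb Y_i)-I(\mb X;\mb Y_i\mid\mb X_i)\\
&=I(q\mb S_i\mb X;\,q\mb S_i\mb X+\mb W_i)-I(q\mb T_i\mb X;\,q\mb T_i\mb X+\mb W_i).
\end{align*}
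Apply Proposition~\ref{prop:noise} to both terms, with $n=MN$. Since $H(\fl{\mb W_i})=NH(\fl{W_i})$ and $h(\mb W_i)=Nh(W_i)$, we obtain
\begin{equation}\label{eq:rate}
\frac1N\sum_{i=1}^KI(\mb X_i;\mb Y_i)=G(q\mb X)+O(1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ach}}

Let $q\geq2$ and $k:=\fl q$, and use the input $X':=(k/q)(X-\fl X)$. Its entries lie in $[0,1]$, so every codeword made of values of $X_i'$ meets the power constraint. Let the users draw their codebooks independently, with i.i.d.\ symbols distributed as $X_i'$. Averaged over the other codebooks, user $i$ sees a memoryless point-to-point channel. By the random coding theorem \cite[Ch.~3]{GK12}, its mean error probability tends to zero at every rate below $I(X_i';Y_i)$. The mean of the sum of the $K$ error probabilities then tends to zero as well, so good codebooks exist. With \eqref{eq:rate} for $N=1$, this gives
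\[
\Csum(\mb H;q^2)\geq\sum_{i=1}^KI(X_i';Y_i)=G(qX')+O(1).
\]
For $\mb L\in\mc L$, the difference $k\mb LX-q\mb LX'=k\mb L\fl X$ is discrete, with entropy at most $H(\fl X)<\infty$. Lemma~\ref{lem:perturb} with $a=0$, applied to each of the $2K$ terms of $G$, yields
\[
\Csum(\mb H;q^2)\geq G(kX)-2KH(\fl X)+O(1).
\]
Divide by $\log q$ and let $q\to\infty$. The theorem follows because $\log k/\log q\to1$ and, by definition, $G(kX)/\log k\to\dof(X;\mb H)$.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\Delta$ be the supremum in \eqref{eq:main}. Fix $\varepsilon\in(0,1)$ and $q\geq q_0$, and take $\mc V,\mc F,\mc Z$ from Proposition~\ref{prop:alphabet}. Let $R$ be an achievable sum-rate at $\snr=q^2$. By Fano's inequality, there is a code of some blocklength $N$ whose transmitted codewords satisfy $R\leq\frac1N\sum_iI(\mb X_i;\mb Y_i)+1$. The codewords $\mb X_1,\dots,\mb X_K$ are independent and take finitely many values, so \eqref{eq:rate} gives
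\begin{equation}\label{eq:fano}
R\leq G(q\mb X)+O(1).
\end{equation}

\emph{Rounding.} The entries of $q(\mb X-\fl{\mb X})$ lie in $[0,q]$. Fix one decomposition of each point of $[0,q]$ as in property 2), and apply it entry by entry. This produces matrices $\mb F$ and $\mb V$, with entries in $\mc F$ and $\mc V$ respectively, such that
\[
\|q\mb X-\mb V-\mb D\|_\infty\leq1,\qquad\text{where }\mb D:=q\fl{\mb X}+\mb F .
\]
The $i$-th block $\mb V_i$ of $\mb V$ is a function of $\mb X_i$, so $\mb V_1,\dots,\mb V_K$ are independent.

We next bound $H(\mb D)$. An integer random variable $J$ satisfies $H(J)\leq\log3+\mathbb E|J|$, by nonnegativity of relative entropy with respect to the distribution $2^{-|j|}/3$ on $\mathbb Z$. By the power constraint, the absolute values of the entries of $\mb X$ have average at most $1$, so those of $\fl{\mb X}$ have average at most $2$. Hence $H(\fl{\mb X})\leq4KMN$, and
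\[
H(\mb D)\leq H(\fl{\mb X})+KMN\log|\mc F|\leq KMN(5+2\varepsilon\log q).
\]
For $\mb L\in\mc L$, we have $\|q\mb L\mb X-\mb L\mb V-\mb L\mb D\|_\infty\leq KM\|\mb H\|_\infty$ and $H(\mb L\mb D)\leq H(\mb D)$. Lemma~\ref{lem:perturb} with $n=MN$, applied to each of the $2K$ terms of $G$, now gives
\begin{equation}\label{eq:round}
G(q\mb X)\leq G(\mb V)+4K^2M\varepsilon\log q+O(1).
\end{equation}

\emph{Digit expansion.} Put $\widetilde X:=\Phi_q(\mb V)\in\mathbb R^{KM}$. Its blocks $\widetilde X_1,\dots,\widetilde X_K$ are bounded, and they are independent because the $\mb V_i$ are. For $\mb L\in\mc L$, linearity shows that $\mb L\widetilde X$ is distributed as $\Phi_q(\mb L\mb V)$. By property 1), the entries of $\mb L\mb V$ lie in the $q$-digit set $\mc Z$, on which the floor function is injective. By Lemma~\ref{lem:digits}, the dimension $d(\mb L\widetilde X)$ exists and
\[
d(\mb L\widetilde X)=\frac{H(\mb L\mb V)}{N\log q}=\frac{H(\fl{\mb L\mb V})}{N\log q}.
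\]
Thus $\widetilde X$ is admissible, and
\begin{equation}\label{eq:single}
G(\mb V)=\dof(\widetilde X;\mb H)\log q\leq\Delta\log q .
\end{equation}

Combine \eqref{eq:fano}, \eqref{eq:round}, and \eqref{eq:single}, and take the supremum over $R$. For all $q\geq q_0$, we get
\[
\Csum(\mb H;q^2)\leq(\Delta+4K^2M\varepsilon)\log q+O(1).
\]
Letting $q\to\infty$ and then $\varepsilon\to0$ proves $\Dof(\mb H)\leq\Delta$. By Theorem~\ref{thm:ach}, the lower limit of $\Csum(\mb H;q^2)/\log q$ is at least $\Delta$. The limit therefore exists and equals $\Delta$.\hfill\IEEEQED

\end{document}
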